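\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\coAM}{\mathsf{coAM}}
\newcommand{\task}[1]{\textnormal{\textsc{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\title[The Complexity of Conjugacy in Arithmetic Groups]{The Complexity of the Conjugacy Problem in Arithmetic Groups}
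\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a congruence lattice, uniform or not, in a semisimple Lie group. We prove that the conjugacy problem in $\Gamma$ lies in $\NP\cap\coAM$ and can be solved in quantum polynomial time. The same holds for the orbit problem of Grunewald and Segal, for a congruence subgroup of any linear algebraic group over $\Q$ in any rational representation. In the other direction, deciding conjugacy of real hyperbolic elements of $\SL_3(\Z)$ is at least as hard as quadratic residuosity modulo Blum integers, and finding a conjugator between unipotent elements of $\SL_6(\Z)$ is at least as hard as factoring.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper asks how much computation it takes to decide whether two elements of an arithmetic group are conjugate. We give an upper bound which applies to all elements, and hardness results which come from real hyperbolic and from unipotent elements.

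Grunewald and Segal \cite{GS80} proved that Dehn's conjugacy problem is solvable in every arithmetic group. More generally, they showed how to decide whether two vectors of a rational representation lie in the same orbit. By Margulis' arithmeticity theorem this covers all irreducible lattices of higher rank, but their algorithm comes with no estimate of its running time.

The usual route to such an estimate is to look for short conjugators; see the survey \cite{BRS26}. For example, the linear bound for mapping class groups \cite{Tao13} places their conjugacy problem in $\NP$. Sale \cite{Sale12} began the corresponding study for higher-rank lattices. He found short conjugators in the ambient Lie group for real hyperbolic elements and for certain unipotent elements, and asked how far such a conjugator is from one in the lattice. We study the computational cost of this passage from the Lie group to the lattice. A lattice conjugator can be too large to write down (see the end of Section \ref{sec:hyperbolic}), so we have to detect one without finding it.

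\subsection*{The cost of deciding conjugacy}
For an algebraic $\Q$--subgroup $\mathbf G$ of $\SL_n$, let $\mathbf G(M)$ be the group of integer matrices in $\mathbf G$ which are congruent to $1$ modulo $M$. Let $\rho:\mathbf G\to \GL_k$ be a representation defined over $\Q$. We call $\Gamma\leq \GL_k(\Q)$ a \emph{congruence group} if it contains some such $\rho(\mathbf G(M))$ as a subgroup of finite index.

The integer points of any linear algebraic group over any number field form a congruence group. So does every congruence lattice in a semisimple Lie group with trivial centre and no compact factors: take $\mathbf G$ simply connected and $\rho$ the adjoint representation. In particular the class contains all maximal arithmetic lattices \cite{BP89}. It also contains all finite-index subgroups of $\SL_n(\Z)$ for $n\geq 3$ and of $\Sp_{2n}(\Z)$ for $n\geq2$ \cite{BMS67}.

A problem lies in $\NP$ if positive answers have certificates which can be checked in polynomial time. It lies in $\coAM$ if negative answers have such certificates once the prover has been shown a random string, with a small probability of error. It lies in $\BQP$ if a quantum computer solves it in polynomial time with a small probability of error.

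\begin{thmspecial}\label{thmspecial:conjugacy}
Let $\Gamma\leq\GL_k(\Q)$ be a congruence group. The following problems lie in $\NP\cap\coAM\cap\BQP$:
\begin{enumerate}[label=(\arabic*)]
\item the conjugacy problem in $\Gamma$, for single elements or for lists of any length, given either as words or as matrices with entries in binary;
\item the orbit problem: given $x,y\in\Q^k$, decide whether $y\in\Gamma x$.
\end{enumerate}
\end{thmspecial}

Being in $\coAM$, none of these problems is $\NP$--hard unless the polynomial hierarchy collapses \cite{BHZ87}. Part (2) includes the integral equivalence of forms of any fixed degree in a fixed number of variables, and the isomorphism problem for rings and Lie rings with additive group $\Z^n$, for fixed $n$.

We deduce Theorem \ref{thmspecial:conjugacy} from a statement in which the group is also allowed to vary. An instance of the problem $\task{Coset}(n,d)$ is a list of rational polynomials of degree at most $d$ whose zero set $Y$ in $\SL_n(\C)$ is either empty or a coset of an algebraic subgroup. The question is whether $Y$ contains an integer matrix.

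\begin{thmspecial}\label{thmspecial:coset}
For all $n$ and $d$, the problem $\task{Coset}(n,d)$ lies in $\NP\cap\coAM\cap\BQP$.
\end{thmspecial}

The main step is classical. Theorem \ref{thm:reduction} reduces $\task{Coset}(n,d)$, in randomised polynomial time, to factoring, discrete logarithms, and the computation of class group generators and $S$--units in number fields of bounded degree. This reduction and membership in $\NP$ use only long-established results. Membership in $\BQP$ and $\coAM$ also uses the recent theorem that Landau--Siegel zeros do not exist \cite{OAI26,Ban26,Ker26}, which is currently in preprint form and enters only in Lemma \ref{lemma:sample}.

The closest earlier work concerns $\GL_n$. Eick, Hofmann and O'Brien \cite{EHO19} gave a practical algorithm for conjugacy in $\GL_n(\Z)$. Bley, Hofmann and Johnston \cite{BHJ22} treated conjugacy in $\GL_n$ over rings of integers through isomorphisms of lattices over orders, and gave polynomial-time reductions to standard problems of algorithmic number theory. Their method uses the fact that a centraliser in $\GL_n$ is the unit group of an algebra. Miasnikov and Ushakov \cite{MU26} recently gave a quantum polynomial-time algorithm for conjugacy in metabelian groups.

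For a general stabiliser, the obstruction to an integral point is known to be abelian in nature when there are no compact factors. This goes back to the spinor genus, and was developed in \cite{BR95,CTX09,BD13}. Our Proposition \ref{prop:criterion} is a version of that principle, and our contribution is to evaluate the obstruction efficiently. We lift $Y$ to a larger torsor by a formula which requires neither a rational point of $Y$ nor the splitting of a Brauer class. We then compute the resulting local conditions, at arbitrarily bad primes, by quantifier elimination.

\subsection*{Real hyperbolic elements}
Theorem \ref{thmspecial:conjugacy} is unlikely to hold with classical polynomial time in place of $\BQP$. An element of $\SL_n(\R)$ is real hyperbolic if it is non-trivial and diagonalisable with positive eigenvalues. A Blum integer is a product of two distinct primes congruent to $3$ modulo $4$.

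\begin{thmspecial}\label{thmspecial:hyperbolic}
Let $n\geq3$. From integers $N>1$, $a$ and $b$, with $N$ coprime to $ab(a+1)(a^3-1)$, one can compute in polynomial time two real hyperbolic elements of $\SL_n(\Z)$, conjugate in $\SL_n(\R)$, which are conjugate in $\SL_n(\Z)$ if and only if $b$ is a power of $a^3$ modulo $N$. Consequently, quadratic residuosity modulo Blum integers reduces in polynomial time to the conjugacy problem in $\SL_n(\Z)$.
\end{thmspecial}

Thus a classical polynomial-time solution to the conjugacy problem in $\SL_3(\Z)$ would break the Goldwasser--Micali cryptosystem \cite{GM84} with Blum moduli.

\subsection*{Unipotent elements}
Even a short conjugator can be hard to find.

\begin{thmspecial}\label{thmspecial:unipotent}
Factoring integers reduces in randomised polynomial time to finding a conjugator between two conjugate unipotent elements of $\SL_6(\Z)$. This remains true under the promise that some conjugator has entries no larger than the largest entry of the two elements.
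\end{thmspecial}

Our methods leave three questions open. Unlike the algorithm of Grunewald and Segal, ours does not apply to non-congruence subgroups. In general it does not describe a conjugator. Finally, our hardness results concern particular lattices.

\begin{question}
Does Theorem \ref{thmspecial:conjugacy} hold for the non-congruence lattices of higher rank?
\end{question}

\begin{question}
Can an arithmetic circuit for a conjugator always be found in quantum polynomial time?
\end{question}

\begin{question}
Is the conjugacy problem in every irreducible higher-rank lattice as hard as quadratic residuosity?
\end{question}

The paper is arranged as follows. Section \ref{sec:preliminaries} collects the results that we quote. Section \ref{sec:compact} reduces the problem to connected groups without compact factors, and Section \ref{sec:torus} transfers it to a torus. The local computations are in Section \ref{sec:local}. Theorems \ref{thmspecial:conjugacy} and \ref{thmspecial:coset} are proved in Section \ref{sec:deciding}. Sections \ref{sec:hyperbolic} and \ref{sec:unipotent}, which can be read on their own, prove Theorems \ref{thmspecial:hyperbolic} and \ref{thmspecial:unipotent}.

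\section{Preliminaries}\label{sec:preliminaries}

The \emph{size} of a tuple of rational numbers is the number of binary digits needed to write it down. Until Section \ref{sec:hyperbolic} we fix $n$ and $d$, and \emph{bounded} means bounded in terms of them. A \emph{Las Vegas} algorithm is a randomised algorithm whose answer is always correct, and its running time means its expected running time.

\subsection{Cosets of algebraic groups}

Let $K$ be a field of characteristic zero. A \emph{coset} over $K$ is a reduced closed $K$--subscheme $Y$ of $\SL_n$ such that $Y(\bar K)=yH(\bar K)$ for some $y$ and some algebraic subgroup $H$. The groups $H=Y^{-1}Y$ and $H'=YY^{-1}$ are defined over $K$, and $Y$ is a right $H$--torsor. We call $H$ the \emph{group of} $Y$, and call $Y$ \emph{connected} if $H$ is connected. When $K=\Q$ we write $Y(\Z)=Y(\Q)\cap\SL_n(\Z)$.

For a connected linear group $H$ with unipotent radical $R_u(H)$, let $H^{\mathrm{ss}}$ be the derived group of $H/R_u(H)$, and let $H^1$ be its preimage in $H$. The quotient $H/H^1$ is a torus. Over $\Q$, we say that $H$ has \emph{no compact factors} if no $\Q$--simple factor of $H^{\mathrm{ss}}$ has a compact group of real points. We write $\mathbb A_f$ for the finite ad\`eles of $\Q$.

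\begin{thm}[Kneser, Harder, Chernousov, Platonov]\label{thm:hasse}
Let $P$ be a $\Q$--group which is an extension of a simply connected semisimple group by a unipotent group. Let $F$ be a $P$--torsor with $F(\R)\neq\emptyset$. Then $F(\Q)\neq\emptyset$. If $P$ has no compact factors, then $F(\Q)$ is dense in $F(\mathbb A_f)$.
\end{thm}

\begin{proof}
By the Hasse principle \cite[Theorem 6.6]{PR94}, the $P^{\mathrm{ss}}$--torsor $F/R_u(P)$ has a rational point. This point lifts to $F$, since torsors under unipotent groups are trivial in characteristic zero. Hence $F\cong P$, and as a variety $P$ is the product of $P^{\mathrm{ss}}$ and an affine space. Now apply strong approximation \cite[Theorem 7.12]{PR94}.
\end{proof}

\subsection{Specialisation}\label{sec:specialisation}

The following device turns a construction which works over every field of characteristic zero into a polynomial-time algorithm.

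After discarding linearly dependent polynomials, an instance of $\task{Coset}(n,d)$ becomes a rational point $a$ of an affine space of bounded dimension. Let $Y_a$ be the corresponding reduced zero set. The parameters for which $Y_a$ is a coset form a constructible set, as do those for which it is a connected coset. In particular these properties can be tested in polynomial time. Let $\mathcal C$ be either of these sets.

Let $V\subseteq\mathcal C$ be an integral locally closed $\Q$--subvariety, with function field $K$. Suppose that from the generic coset over $K$ we construct finitely many affine $K$--varieties and morphisms. These have models over a ring $R\subset K$ generated over $\Z$ by the coordinate functions and by $1/g$, for some integer polynomial $g$ which is non-zero on $V$. For suitable $g$ the models retain any finite list of the following properties: commutativity of diagrams; being a closed immersion, smooth, finite \'etale, a group scheme or a torsor; exactness of a sequence of groups; and having geometrically connected fibres. See \cite[\S 3.2]{Poo17}. The properties of being unipotent, or of being simply connected and semisimple, also pass to all fibres. Indeed, over a finite extension of $K$ they are witnessed by an embedding in the unitriangular matrices, or by an isomorphism with a Chevalley group. We may also assume that the model of the generic coset is smooth over $R$ and has the same support as the given equations, so that it specialises to $Y_a$.

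A point $a\in V(\Q)$ with $g(a)\neq0$ defines a homomorphism $R\to\Z[1/N]$, where $N$ is the product of the denominators of the coordinates of $a$ and of $1/g(a)$. This specialises the whole construction to $\Z[1/N]$. The points of $V$ where $g$ vanishes form a variety of smaller dimension. By Noetherian induction, finitely many pairs $(V,g)$ therefore cover $\mathcal C$.

The finitely many resulting models depend only on $n$ and $d$, and we build them into the algorithm. Given $a$, the algorithm obtains $N$ and the specialised equations by evaluating a fixed list of rational functions. This takes polynomial time, and the equations have bounded degree and a bounded number of variables.

\subsection{Computing in number fields}\label{sec:number fields}

Number fields will be given by defining polynomials and will have bounded degree. We use four tasks as oracles.
\begin{itemize}
\item $\task{Factor}$: factor an integer into primes.
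\item $\task{Log}$: compute a discrete logarithm in a finite field, with respect to a given generator.
\item $\task{Class}$: given a number field $E$, find a finite set of rational primes such that the prime ideals above them generate the class group of $E$.
\item $\task{Units}$: given $E$ and a finite set $S$ of rational primes, find elements of $E^\times$ which generate a group containing $\OO_E[1/S]^\times$.
\end{itemize}
In the last task we allow a larger group because the units themselves may be too large to write down.

Polynomials over $\Q$ and over number fields can be factored in polynomial time. With $\task{Factor}$, one can compute $\OO_E$ and factor ideals in Las Vegas polynomial time \cite{Len92}. Systems of linear equations and congruences over $\Z$ can be solved in polynomial time, in the sense of finding one solution and a basis of the homogeneous solutions \cite{KB79}. We also need the following results.

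\begin{thm}[Ge \cite{Ge93}; see also \cite{LS18}]\label{thm:ge}
Given invertible elements $\alpha_1,\ldots,\alpha_t$ of a finite product of number fields, one can compute in polynomial time a basis of the lattice $\{x\in\Z^t\mid\prod\alpha_j^{x_j}=1\}$.
\end{thm}

\begin{thm}[Shor \cite{Sho97}; Biasse--Song \cite{BS16}]\label{thm:quantum}
The tasks $\task{Factor}$, $\task{Log}$ and $\task{Units}$ can be carried out in quantum polynomial time.
\end{thm}

The algorithm of Biasse and Song is unconditional. It returns generators of the $S$--unit group as products of powers, and the elements which occur in these products are an answer to $\task{Units}$.

\begin{thm}[OpenAI \cite{OAI26}; see also \cite{Ban26,Ker26}]\label{thm:siegel}
There is a constant $c>0$ such that every zero $\beta\in(0,1)$ of the $L$--function of a primitive real Dirichlet character of conductor $q\geq3$ satisfies $(1-\beta)\log q\geq c$.
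\end{thm}

\subsection{Quantifier elimination}\label{sec:qe}

For $x\in\Q_p^\times$, let $v(x)$ be its valuation and let $\mathrm{ac}(x)\in\F_p$ be the residue of $p^{-v(x)}x$. Put $v(0)=\infty$ and $\mathrm{ac}(0)=0$. Fix a first-order formula $\phi(x)$ in the language of valued fields.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{qe:pas} (Pas \cite{Pas89}.) There are integer polynomials $f_j$ such that, for all sufficiently large $p$, the formula $\phi$ is equivalent in $\Q_p$ to one fixed Boolean combination of ring formulas in the $\mathrm{ac}(f_j(x))$ and ordered group formulas in the $v(f_j(x))$. We may allow $\phi$ to have free variables in the residue field, and these then occur in the ring formulas. By Presburger's theorem, the ordered group formulas are Boolean combinations of linear inequalities and congruences.
\item\label{qe:mac} (Macintyre \cite{Mac76}.) For each single $p$, the formula $\phi$ is equivalent in $\Q_p$ to a Boolean combination of conditions ``$f_j(x)=0$'' and ``$f_j(x)$ is an $e_j$--th power'', with $f_j$ integer polynomials.
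\item\label{qe:kiefe} (Kiefe \cite{Kie76}.) A ring formula in variables $y$ is equivalent, in all finite fields, to one fixed Boolean combination of conditions $\exists s\,(h_j(y,s)=0)$, with $h_j$ integer polynomials and $s$ a single variable.
\end{enumerate}
Likewise, by Tarski's theorem, a fixed formula over $\R$ can be evaluated at rational parameters in polynomial time.

\section{Removing the compact factors}\label{sec:compact}

Strong approximation fails for disconnected groups and for groups with compact factors. In both cases there are only boundedly many possibilities for the troublesome part of an integer point, and we can list them.

\begin{lemma}\label{lemma:components}
Given a coset $Y$ over $\Q$, one can compute in polynomial time the Lie algebras $\Lie h,\Lie h'\subset M_n(\Q)$ of $H$ and $H'$. One can also compute boundedly many connected cosets in $Y$, defined over $\Q$ by equations of bounded degree, which together contain $Y(\Q)$.
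\end{lemma}

\begin{proof}
Consider a coset over a field $K$ of characteristic zero. Its ring of locally constant functions is an \'etale $K$--algebra. This algebra is generated by the restriction of one polynomial $\tau$, with minimal polynomial $f$ say, and the map $\tau:Y\to\mathrm{Spec}\,K[t]/(f)$ has geometrically connected fibres. Apply Section \ref{sec:specialisation} to this map, to the torsor structures under $H$ and $H'$, and to bases of their Lie algebras. The required cosets are the sets $Y\cap\{\tau=t\}$, where $t$ runs over the rational roots of the specialised polynomial $f$.
\end{proof}

\begin{prop}\label{prop:compact}
Given a coset $Y$ over $\Q$, one can compute in polynomial time boundedly many connected cosets $Y_i\subseteq Y$, defined over $\Q$ by equations of bounded degree, whose groups have no compact factors and which satisfy $Y(\Z)=\bigcup_iY_i(\Z)$.
\end{prop}

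\begin{proof}
By Lemma \ref{lemma:components} we may assume that $Y$ is connected. Let $\Lie n$ be the ideal of $\Lie h$, containing the radical, such that $\Lie h/\Lie n$ is the sum of those $\Q$--simple factors of $\Lie h/\mathrm{rad}\,\Lie h$ whose Killing form is negative definite. We can compute $\Lie n$. The radical is the orthogonal complement of $[\Lie h,\Lie h]$ for the Killing form. The simple factors of the quotient are cut out by the idempotents of the commutant of its adjoint representation, and these are found by factoring a polynomial. Let $\Lambda$ be the image of $\Lie h\cap M_n(\Z)$ in $\Lie h/\Lie n$, equipped with the negative of the Killing form of $\Lie h/\Lie n$. This is a positive definite lattice. Define $\Lie n'$ and $\Lambda'$ from $\Lie h'$ in the same way.

If $y\in Y(\Z)$, then conjugation by $y$ is an isomorphism $\Lie h\to\Lie h'$ over $\Q$ which preserves integrality in both directions. It therefore induces an isometry $\Lambda\to\Lambda'$. There are boundedly many such isometries, because finite subgroups of $\GL_j(\Z)$ have order bounded in terms of $j$. Since the rank is bounded, they can all be listed in polynomial time \cite{HR14}.

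For each isometry $\varphi$, choose a basis $\xi_i$ of $\Lie h$ and lifts $\xi_i'\in\Lie h'$ of the elements $\varphi(\xi_i+\Lie n)$. Put
$$Y_\varphi=\{y\in Y\mid y\xi_iy^{-1}-\xi_i'\in\Lie n'\otimes\C\ \text{for all } i\}.$$
The new equations have degree at most $n$, and the sets $Y_\varphi$ cover $Y(\Z)$. If $Y_\varphi$ is non-empty, it is a coset whose group is the kernel of the action of $H$ on $\Lie h/\Lie n$. This kernel has Lie algebra $\Lie n$, so its identity component has no compact factors. Apply Lemma \ref{lemma:components} to each non-empty $Y_\varphi$.
\end{proof}

\section{From a coset to a torus}\label{sec:torus}

If $H^{\mathrm{ss}}$ were simply connected, Theorem \ref{thm:hasse} would apply to the fibres of $Y\to Y/H^1$. In general we must first pass to a central extension of $H$, and $Y$ need not lift to a given extension. We avoid this difficulty by lifting over a field where $Y$ has a point and then restricting scalars.

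\subsection{Lifting the coset}

\begin{lemma}\label{lemma:lift}
Let $Y$ be a connected coset, with group $H$, over a field $K$ of characteristic zero. There are a finite Galois extension $L/K$ with group $\Delta$, exact sequences of connected $K$--groups
$$1\to Z\to\tilde H\to H\to1,\qquad 1\to P\to\tilde H\to T\to 1,$$
a right $\tilde H$--torsor $\tilde Y$, and equivariant maps $\pi:\tilde Y\to Y$ and $\psi:\tilde Y\to W$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $Z=\Res_{L/K}\Gm^r$ for some $r$, and $\pi$ is a $Z$--torsor;
\item $P$ is an extension of a simply connected semisimple group by a unipotent group, and $\psi$ is a $P$--torsor;
\item $W$ is the subvariety of $\Res_{L/K}\Gm^m$ defined by equations
\begin{equation}\label{eq:W}
\sigma(z_i)=c_{\sigma i}\prod_{j=1}^m z_j^{\,b_{\sigma ij}}\qquad(\sigma\in\Delta,\ 1\leq i\leq m),
\end{equation}
with $c_{\sigma i}\in L^\times$ and $b_{\sigma ij}\in\Z$;
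\item $T$ is defined by the same equations with every $c_{\sigma i}$ replaced by $1$, and $W$ is a $T$--torsor under multiplication. Each $K$--homomorphism $\tau:L\to\bar K$ gives an isomorphism $(\tau z_1,\ldots,\tau z_m):T_{\bar K}\to\Gm^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\bar K$, write $H/R_u(H)=(H_0\times T_0)/\nu$, where $H_0$ is simply connected and semisimple, $T_0$ is a torus, and $\nu$ is finite and central. Embed $\nu$ in some $\Gm^r$. The group $(H_0\times T_0\times\Gm^r)/\nu$, with $\nu$ embedded diagonally, is a central extension of $H/R_u(H)$ by $\Gm^r$, and its derived group is $H_0$. Pulling it back gives a central extension $\theta:\hat H\to H_{\bar K}$ by $\Gm^r$ with $\hat H^{\mathrm{ss}}$ simply connected. Choose $L$ so that this extension is defined over $L$, with split kernel, so that $L$ splits $H/H^1$, and so that there is a point $y_0\in Y(L)$.

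For a $K$--algebra $A$ put
\begin{align*}
\tilde H(A)&=\{(h,\hat h)\in H(A)\times\hat H(A\otimes_KL)\mid h=\theta(\hat h)\},\\
\tilde Y(A)&=\{(y,\hat h)\in Y(A)\times\hat H(A\otimes_KL)\mid y=y_0\theta(\hat h)\}.
\end{align*}
These are the pullbacks of the $Z$--torsor $\Res_{L/K}\hat H\to\Res_{L/K}H_L$ along the maps $h\mapsto h$ and $y\mapsto y_0^{-1}y$. So $\tilde H$ is an extension of $H$ by $Z$, the variety $\tilde Y$ is a right $\tilde H$--torsor, and the projection $\pi$ satisfies (1).

Over $\bar K$, the group $\tilde H$ is the fibre product over $H$ of the Galois conjugates of $\hat H$. Its projection to $\hat H$ is surjective, and the kernel is a central torus. It therefore induces an isogeny $\tilde H^{\mathrm{ss}}\to\hat H^{\mathrm{ss}}$, which is an isomorphism because the target is simply connected. Put $P=\tilde H^1$, $T=\tilde H/P$ and $W=\tilde Y/P$. Then (2) holds and $W$ is a $T$--torsor.

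The torus $T$ is an extension of $H/H^1$ by a quotient of $Z$, so it splits over $L$. By Hilbert's Theorem 90 the point $y_0$ lifts to $\tilde Y(L)$, so $W(L)\neq\emptyset$. Hence $L[W]=L[w_1^{\pm1},\ldots,w_m^{\pm1}]$, where the $w_i$ transform under $T$ by a basis of its characters. Each $\sigma(w_i)$ is a unit of this ring, and so has the form $c_{\sigma i}\prod_jw_j^{b_{\sigma ij}}$. An $A$--point of $W$ is a $\Delta$--equivariant $L$--algebra homomorphism $L[W]\to A\otimes_KL$. Writing $z_i$ for the image of $w_i$ gives (3), and the same description of $T$ gives (4).
\end{proof}

Now let $Y$ be one of the cosets produced by Proposition \ref{prop:compact}. Apply Section \ref{sec:specialisation} to Lemma \ref{lemma:lift}, with $d$ replaced by the degree bound of that proposition. In polynomial time we obtain an integer $N$ and smooth models over $\Z[1/N]$ of all the objects in the lemma, for which we keep the same letters.

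Here $L$ has become a Galois \'etale $\Q$--algebra of bounded degree, that is, a product of number fields. Its model is finite \'etale over $\Z[1/N]$, and so equals $\OO_L[1/N]$. The group scheme $P$ has connected fibres. Since $Z$ and $T$ are tori, $P^{\mathrm{ss}}$ is isogenous to $H^{\mathrm{ss}}$ over $\Q$, so $P$ has no compact factors. The integers $m$ and $b_{\sigma ij}$ are bounded.

\subsection{A criterion for an integer point}

For a prime $p$, let $\tilde Y_p\subseteq\tilde Y(\Q_p)$ and $\tilde H_p\leq\tilde H(\Q_p)$ consist of the points whose image in $\SL_n$ lies in $\SL_n(\Z_p)$. Put $\tilde Y_\infty=\tilde Y(\R)$ and $\tilde H_\infty=\tilde H(\R)$. For every place $v$ of $\Q$, let $B_v$ be the image of $\tilde H_v$ in $T(\Q_v)$, and let
$$C_v=\psi(\tilde Y_v)\subseteq W(\Q_v).$$
The subgroup $B_v$ is open, because $\tilde H\to T$ is smooth. The set $\tilde Y_v$ is empty or a single $\tilde H_v$--orbit, so $C_v$ is empty or a single $B_v$--orbit.

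\begin{prop}\label{prop:criterion}
Let $S$ be a finite set of primes containing the prime factors of $N$.
\begin{enumerate}[label=(\arabic*)]
\item If some $z\in W(\Z[1/S])$ lies in $C_v$ for all $v\in S\cup\{\infty\}$, then $Y(\Z)\neq\emptyset$.
\item If $\OO_L[1/S]$ has trivial class group, then the converse holds.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $F=\psi^{-1}(z)$, a $P$--torsor over $\Z[1/S]$. For $p\notin S$ it has a $\Z_p$--point, by Lang's theorem and Hensel's lemma. By hypothesis it has a real point, and it meets $\tilde Y_p$ for each $p\in S$. So
$$\prod_{p\in S}\big(F(\Q_p)\cap\tilde Y_p\big)\times\prod_{p\notin S}F(\Z_p)$$
is a non-empty open subset of $F(\mathbb A_f)$. By Theorem \ref{thm:hasse} it contains a rational point. The image of this point in $Y(\Q)$ is integral at every prime.

For (2), let $y\in Y(\Z)$. The fibre $\pi^{-1}(y)$ is a $Z$--torsor over $\Z[1/S]$. By Shapiro's lemma such torsors are classified by $\mathrm{Pic}(\OO_L[1/S])^r$, which is trivial. So $y$ lifts to a point $\tilde y\in\tilde Y(\Z[1/S])$, and $z=\psi(\tilde y)$ lies in every $C_v$.
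\end{proof}

\section{The local conditions}\label{sec:local}

To use Proposition \ref{prop:criterion} we need the sets $C_p$ explicitly. The prime $p$ may be exponentially large, and the reduction of $Y$ modulo $p$ may be highly singular. However, $B_p$ and $C_p$ are defined by formulas from a fixed finite list, and this is all we will use.

\subsection{Finding points in definable sets}

\begin{lemma}\label{lemma:finite field}
Fix a ring formula $\chi(\xi,y)$, where $\xi$ is a single variable. Given a prime $p$ and a tuple $c$ in $\F_p$, let $X=\{\xi\in\F_p\mid\chi(\xi,c)\}$. Membership in $X$ can be tested in time polynomial in $\log p$. If $X\neq\emptyset$, an element of $X$ can be found in Las Vegas polynomial time.
\end{lemma}

\begin{proof}
By \ref{qe:kiefe}, $X$ is a Boolean combination of the sets where certain polynomials $h_j(\xi,s)\in\F_p[\xi,s]$ of bounded degree have a root $s$. For a given $\xi$ this is decided by taking greatest common divisors with $s^p-s$.

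For the second claim we may assume that $p$ is large, and we may ignore those $h_j$ which are zero. Let $h$ be the monic squarefree part of $\prod h_j$ in $\F_p(\xi)[s]$. Let $\delta\in\F_p[\xi]$ be the product of the leading coefficients of the $h_j$ and the numerator of the discriminant of $h$. It is non-zero and has bounded degree. The splitting field of $h$ over $\F_p(\xi)$ has bounded degree and genus. At a point $\xi_0\in\F_p$ with $\delta(\xi_0)\neq0$ this field is unramified, and $h_j(\xi_0,s)$ has a root in $\F_p$ exactly when Frobenius fixes a root of $h_j$. So for such points, membership in $X$ depends only on the Frobenius class.

By the Chebotarev theorem for function fields \cite[Proposition 6.4.8]{FJ08}, a class which occurs at one point of $\F_p$ occurs at a proportion of the points which is bounded away from zero. Hence either $X$ consists of roots of $\delta$, or its density is bounded away from zero. We test the roots of $\delta$, which can be found in Las Vegas polynomial time, and then test random elements.
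\end{proof}

\begin{lemma}\label{lemma:p-adic}
Fix a formula $\phi(x,z)$ in the language of valued fields. Given a prime $p$ and a rational tuple $a$ of size $\ell\geq1$, let $X=\{z\in\Q_p^u\mid\phi(a,z)\}$.
\begin{enumerate}[label=(\arabic*)]
\item One can decide whether $X$ is empty in time polynomial in $\ell+\log p$.
\item There is an integer $C$, depending only on $\phi$, such that $X$ meets $p^{-C\ell}\Z_p^u$ whenever it is non-empty.
\item If $X\neq\emptyset$ and $k\geq1$, one can find a rational vector congruent modulo $p^k\Z_p^u$ to a point of $X\cap p^{-C\ell}\Z_p^u$, in Las Vegas time polynomial in $\ell+k+\log p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \ref{qe:pas} for large $p$, and \ref{qe:mac} for each of the finitely many other primes.

(1) Eliminate the quantifiers from $\exists z\,\phi(x,z)$. The numbers $f_j(a)$, their valuations and their angular components can be computed, and ring formulas are evaluated by Lemma \ref{lemma:finite field}. For fixed $p$ and $e$, whether a non-zero number is an $e$--th power depends only on its valuation and on its unit part modulo a fixed power of $p$.

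(2) Eliminate the quantifiers from $\exists z\,(\phi(x,z)\wedge\lambda z\in\Z_p^u)$, obtaining polynomials $f_j(x,\lambda)$, and put $x=a$ and $\lambda=p^k$. The non-zero coefficients of $f_j(a,\lambda)$ have valuation $O(\ell)$. So once $k$ exceeds a fixed multiple of $\ell$, the term of lowest degree in $\lambda$ determines the valuation of $f_j(a,p^k)$, its angular component and, for the small primes, its class modulo $e_j$--th powers. From then on the angular component is constant and the power class is periodic in $k$. Unless $f_j(a,\lambda)$ is identically zero, the valuation equals $\alpha_jk+\beta_j$, where $\alpha_j$ is bounded and $\beta_j=O(\ell)$.

It follows that for $k\geq C\ell$, with $C$ suitably large, each linear inequality has a constant truth value and each congruence has a periodic one. So the truth value of the whole formula is periodic for $k\geq C\ell$. If $X\neq\emptyset$, the formula holds for all large $k$, and hence for $k=C\ell$.

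(3) Put $\lambda=p^{C\ell}$. We determine the $p$--adic digits of the coordinates of $\lambda z$ one at a time. The digits already chosen impose conditions $\lambda z_j\in c_j+\mu_j\Z_p$, where $c_j$ is an integer and $\mu_j$ is a power of $p$. The possible next digits of $\lambda z_i$ are the residues $\xi$ of $(\lambda z_i-c_i)/\mu_i$, for $z\in X$ satisfying these conditions. This non-empty set of residues is defined by a fixed formula with parameters $a,\lambda,c_j,\mu_j$. For small $p$ we try each digit, using (1). For large $p$ we apply \ref{qe:pas} with $\xi$ free and evaluate the ordered group formulas. What remains is one of finitely many ring formulas in $\xi$, with known parameters in $\F_p$, and Lemma \ref{lemma:finite field} finds a digit. There are $u(C\ell+k)$ digits to find.
\end{proof}

\subsection{The finite places}

Put $L_p=L\otimes\Q_p$ and $\OO_p=\OO_L\otimes\Z_p$. For $k\geq1$ let $U_k=(1+p^k\OO_p)^m$. We regard $B_p$ and $C_p$ as subsets of $(L_p^\times)^m$.

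\begin{prop}\label{prop:local}
Given $p$, there is a Las Vegas polynomial-time algorithm, using $\task{Factor}$ and $\task{Log}$, which either reports that $C_p=\emptyset$ or computes:
\begin{enumerate}[label=(\arabic*)]
\item a polynomially bounded $k\geq1$ such that a point of $W(\Q_p)$ lies in $C_p$ if and only if its image in $A=(L_p^\times)^m/U_k$ lies in the image of $C_p$;
\item a finite presentation of the abelian group $A$, in which the image of any given element of $(L^\times)^m$ can be expressed in polynomial time using $\task{Log}$;
\item the image in $A$ of one point of $C_p$, and generators for the image of $B_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Record a point $z\in(L_p^\times)^m$ by the coordinates of both $z$ and $z^{-1}$ in a $\Z$--basis of $\OO_L$. By Section \ref{sec:specialisation}, the sets $B_p$ and $C_p$ are then defined by formulas from a fixed finite list, with rational parameters of polynomial size. Lemma \ref{lemma:p-adic} decides whether $C_p$ is empty. Because we have included $z^{-1}$, the points found by that lemma have polynomially bounded valuations at all primes of $L$ above $p$. Polynomial precision therefore determines their images in $A$.

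(1) Consider the set of $\lambda\in\Q_p$ with the following property: every $t\in T(\Q_p)$ such that $\lambda(t_i-1)\in\OO_p$ for all $i$ lies in $B_p$. This set is defined by a fixed formula, and it is non-empty because $B_p$ is open. Lemma \ref{lemma:p-adic}(2) gives a polynomially bounded $k$ such that it meets $p^{-k}\Z_p$. Then $T(\Q_p)\cap U_k\subseteq B_p$. If $z\in W(\Q_p)$ and $c\in C_p$ have the same image in $A$, then $z/c\in T(\Q_p)\cap U_k$, and so $z\in C_p$.

(2) The group $A$ is a product of boundedly many groups $L_{\Lie p}^\times/(1+p^k\OO_{\Lie p})$, where $\Lie p$ is a prime of $L$ above $p$. Filter each factor first by the units, then by $1+\Lie p$, and then by groups $1+M$, where $M$ runs through a maximal chain of additive subgroups from $\Lie p$ to $p^k\OO_{\Lie p}$ which refines the powers of $\Lie p$. Taking the factors one after another, we obtain a chain
$$A=A_0\supseteq A_1\supseteq\cdots\supseteq A_w=1$$
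of polynomial length. Each quotient $A_i/A_{i+1}$ is $\Z$, or the multiplicative group $\F_q^\times$ of a residue field, or $\Z/p\Z$. Choose $g_i\in A_i$ generating it; in the second case this uses the factorisation of $q-1$. Any element of $A$ can be written as a product of powers of the $g_i$ by working down the chain, using $\task{Log}$ at the quotients $\F_q^\times$. Doing this for $g_i^{n_i}$, whenever $A_i/A_{i+1}$ has finite order $n_i$, gives a presentation.

(3) A point of $C_p$ is found by Lemma \ref{lemma:p-adic}(3). Let $\bar B$ be the image of $B_p$ in $A$. For $g\in A$, the condition that $z$ maps into $gA_i$ is a conjunction of boundedly many conditions on the $\Lie p$--components of the $z_j$. Each of these prescribes a valuation, or prescribes the component modulo a lattice. The $\Lie p$--component is cut out by an idempotent of $\OO_p$, which is the unique idempotent in its class modulo $p\OO_p$. So the condition is expressed by one of finitely many formulas, whose rational parameters describe the idempotents modulo $p$, the components of $g$, and bases of the lattices. These parameters have polynomial size when the valuations of $g$ are polynomially bounded. By Lemma \ref{lemma:p-adic} we can then decide whether $\bar B$ meets $gA_i$, and find an element of the intersection. The same applies to $A_i\setminus A_{i+1}$.

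For each $i$ we now find an element of $\bar B\cap A_i$ which generates the image $I_i$ of $\bar B\cap A_i$ in the cyclic group $A_i/A_{i+1}$. There are three cases.
\begin{itemize}
\item If the quotient is $\Z/p\Z$, search for an element of $\bar B$ in $A_i\setminus A_{i+1}$.
\item If it is $\Z$, do the same. The image of an element found in this way is polynomially bounded, so we can test all smaller positive integers for membership in $I_i$, and lift the least positive member.
\item If it is $\F_q^\times$, test whether $g_i^{(q-1)/r}$ lies in $I_i$ for each prime power $r$ dividing $q-1$. This determines the order of $I_i$, and hence a generator, which we lift.
\end{itemize}
By descending induction on $i$, the elements found generate $\bar B$.
\end{proof}

\subsection{The real place}

By a \emph{power product} we mean an expression $\prod\alpha_j^{x_j}$, with $\alpha_j\in L^\times$ and with the integers $x_j$ written in binary.

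\begin{lemma}\label{lemma:real}
The group $T(\R)/B_\infty$ is an elementary abelian $2$--group of rank at most $m$. Given a point $z\in W(\Q)$ whose coordinates are power products, one can decide in polynomial time whether $z\in C_\infty$.
\end{lemma}

\begin{proof}
Over $\R$, the torus $T$ is a product of tori with real points $\R^\times$, $S^1$ and $\C^\times$. The open subgroup $B_\infty$ contains the identity component of $T(\R)$, which proves the first claim. The identity component consists of the points at which all characters defined over $\R$ are positive.

Fix $\tau:L\to\C$, and identify $T_\C$ with $\Gm^m$ as in Lemma \ref{lemma:lift}(4). Complex conjugation acts on the characters by one of the bounded matrices $(b_{\sigma ij})$. So the characters defined over $\R$ are generated by monomials with bounded exponents. Hence there is $\varepsilon>0$, depending only on $n$ and $d$, such that $B_\infty$ contains every $t\in T(\R)$ with $|\arg\tau t_i|\leq\varepsilon$ for all $i$.

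Fix a finite cover of the circle by open arcs of length less than $\varepsilon$ whose endpoints have rational coordinates. Computing each $\arg\tau\alpha_j$ to polynomially many digits, we can name an arc $J_i$ which contains $\arg\tau z_i$. By the choice of $\varepsilon$, we have $z\in C_\infty$ if and only if some $c\in C_\infty$ satisfies $\arg\tau c_i\in J_i$ for all $i$. We specify $\tau$ by a rational disc which isolates a root of the defining polynomial of $L$. The last condition is then one of finitely many formulas over $\R$ with rational parameters, and Tarski's theorem applies.
\end{proof}

\section{Deciding conjugacy}\label{sec:deciding}

\subsection{The reduction to number theory}

\begin{thm}\label{thm:reduction}
There is a Las Vegas algorithm for $\task{Coset}(n,d)$, with oracles for $\task{Factor}$, $\task{Log}$, $\task{Class}$ and $\task{Units}$, whose running time is polynomial in the size of the input and of the oracles' answers. It calls $\task{Class}$ and $\task{Units}$ boundedly many times, for fields of bounded degree which are computed from the input in deterministic polynomial time. An answer ``yes'' is correct even if $\task{Class}$ and $\task{Units}$ return arbitrary lists of primes and of non-zero field elements.
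\end{thm}

\begin{proof}
By Proposition \ref{prop:compact} we may assume that $Y$ is connected and that its group has no compact factors. Compute $N$, $L$ and the other data of Section \ref{sec:torus}. Let $S$ consist of the prime factors of $N$ and the primes returned by $\task{Class}$ for the factors of $L$. Then $\OO_L[1/S]$ has trivial class group. Applying $\task{Units}$ to these factors gives $\alpha_1,\ldots,\alpha_t\in L^\times$ which generate a group containing $\OO_L[1/S]^\times$. Apply Proposition \ref{prop:local} to each $p\in S$, and answer ``no'' if some $C_p$ is empty.

We look for the point $z$ of Proposition \ref{prop:criterion} in the form $z_i=\prod_j\alpha_j^{x_{ij}}$, with unknown integers $x_{ij}$. Apart from the real place, there are three conditions.
\begin{enumerate}[label=(\alph*)]
\item Each $z_i$ is an $S$--unit. After factoring the $\alpha_j$, this is a system of linear equations in the $x_{ij}$.
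\item The equations (\ref{eq:W}) hold. Each of them says that a certain power product in the elements $\alpha_j$, $\sigma(\alpha_j)$ and $c_{\sigma i}$ equals $1$, and its exponents are affine functions of the $x_{ij}$. So the exponent vector must lie in a lattice which we can compute by Theorem \ref{thm:ge}.
\item We have $z\in C_p$ for all $p\in S$. Given (b), Proposition \ref{prop:local} turns this into the condition that a linear function of the $x_{ij}$ lies in a given coset of a given subgroup of a finitely presented abelian group.
\end{enumerate}
Together these form a linear system over $\Z$ of polynomial size. If it has no solution, answer ``no''. Otherwise we obtain power products $z^{(0)}\in W(\Q)$ and $t^{(1)},\ldots,t^{(s)}\in T(\Q)$ such that the points given by its solutions form the set $z^{(0)}\langle t^{(1)},\ldots,t^{(s)}\rangle$.

By the first part of Lemma \ref{lemma:real}, if this set meets $C_\infty$, then $C_\infty$ contains the product of $z^{(0)}$ with at most $m$ of the $t^{(i)}$. There are polynomially many such products, and we test each by the second part of that lemma. Answer ``yes'' if one of them lies in $C_\infty$, and ``no'' otherwise.

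An answer ``yes'' is correct by Proposition \ref{prop:criterion}(1), whatever $\task{Class}$ and $\task{Units}$ returned. If their answers were correct, then an answer ``no'' is correct by Proposition \ref{prop:criterion}(2).
\end{proof}

\begin{remark}
If the identity component of $H$ is a torus, as it is for the conjugacy of regular semisimple elements, then $P$ is trivial and $\tilde Y=W$. In this case the algorithm also describes a conjugator, namely the image under $\pi$ of the power product $z$.
\end{remark}

\subsection{Short answers for the oracles}

In this subsection and the next, $E$ is a number field of degree at most $e$, and implied constants depend on $e$. Let $D$ be the absolute value of its discriminant, $h$ its class number and $R$ its regulator. Both $h$ and $hR$ are at most $(3D)^{O(1)}$; see \cite[\S 6]{Len92}. The regulator $R_S$ of $\OO_E[1/S]^\times$ satisfies
\begin{equation}\label{eq:regulator}
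R_S\leq hR\prod_{\Lie p\mid p\in S}\log\mathrm N\Lie p,
\end{equation}
with equality when the primes above $S$ generate the class group. The next lemma is the standard compact representation of units, as in \cite{Thi94}. We include the proof in the form we need.

\begin{lemma}\label{lemma:short}
The tasks $\task{Class}$ and $\task{Units}$ have answers of polynomial size. The answer to $\task{Units}$ can be chosen so that some basis of the $S$--units modulo torsion consists of power products in it with exponents of polynomial size.
\end{lemma}

\begin{proof}
By Minkowski's bound, the class group is generated by prime ideals of norm at most $\sqrt D$, and hence by at most $\log_2h$ of them.

Put $\Lambda=\log 3D+\sum_{p\in S}\log p$. For $\beta\in E^\times$ let $l(\beta)=(\log|\beta|_v)_v$, where $v$ runs over all places with their usual normalisation, and let $\norm{\cdot}$ denote the $\ell^1$--norm. The number $\norm{l(\beta)}$ is $2[E:\Q]$ times the logarithmic height of $\beta$. So $\beta$ has polynomial size if $\norm{l(\beta)}=O(\Lambda)$.

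The lattice $l(\OO_E[1/S]^\times)$ has rank $O(\Lambda)$, and its covolume is at most $\exp O(\Lambda)$ by (\ref{eq:regulator}). By Northcott's theorem, the norms of its non-zero vectors are bounded below. By Minkowski's second theorem it has a basis of vectors $l(\epsilon)$ of norm at most $2^J$, with $J$ polynomial in $\Lambda$.

Fix one such $\epsilon$. For $0<j<J$, round the vector $2^{-j}l(\epsilon)$ at the primes above $S$ and adjust it at one infinite place. This gives an id\`ele $x$ of norm $2\sqrt D$ with $\norm{l(x)-2^{-j}l(\epsilon)}=O(\Lambda)$. Minkowski's convex body theorem gives $\beta_j\in E^\times$ with $|\beta_j|_v\leq|x|_v$ for all $v$. By the product formula, $\norm{l(\beta_j)-l(x)}=\log 2\sqrt D$. Put $\beta_0=\epsilon$, $\beta_J=1$ and $\alpha_j=\beta_j/\beta_{j+1}^2$. Then
$$\norm{l(\alpha_j)}=O(\Lambda)\qquad\text{and}\qquad\epsilon=\prod_{j=0}^{J-1}\alpha_j^{2^j}.$$
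The elements $\alpha_j$, for all $\epsilon$ in the basis, together with the roots of unity, form the required answer.
\end{proof}

\subsection{Sampling the class group}

Let $\kappa$ be the residue of $\zeta_E$ at $1$. Stark \cite[Lemmas 4 and 8]{Sta74} proved that either $\kappa\gg1/\log 3D$, or $\kappa\gg1-\beta$ for a real zero $\beta\in(0,1)$ of the zeta function of a quadratic subfield of $E$. With Theorem \ref{thm:siegel} this gives
\begin{equation}\label{eq:residue}
\kappa\gg1/\log 3D.
\end{equation}
Put $w(t)=(e+2)(1-t)^{e+1}$. For a character $\chi$ of the class group and integers $1\leq\nu\leq X$, put
$$\xi_\chi(\nu)=w(\nu/X)\sum_{\mathrm N\Lie a=\nu}\chi(\Lie a),$$
where the sum is over integral ideals. For the trivial character, $\xi_1(\nu)$ can be computed from the factorisation of $\nu$ in $\OO_E$.

\begin{lemma}\label{lemma:sample}
For every $\delta>0$ there is an integer $C=C(e,\delta)$ with the following property. Let $X\geq CD^4$, and choose $\lceil\log X\rceil^C$ integers independently and uniformly from $[1,X]$. With probability at least $1-\delta$:
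\begin{enumerate}[label=(\arabic*)]
\item their prime factors form an answer to $\task{Class}$; and
\item the average of $\xi_1$ over the sample lies between $0.9\kappa$ and $1.1\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Mellin transform of $w$ on $[0,1]$ is $(e+2)!/\big(s(s+1)\cdots(s+e+1)\big)$, which equals $1$ at $s=1$. The convexity bound gives $L(\frac12+it,\chi)\ll D(1+|t|)^e$. Applying Mellin inversion and moving the contour to the critical line, we find that the mean of $\xi_\chi$ on $[1,X]$ is $\kappa+O(DX^{-1/2})$ if $\chi$ is trivial, and is $O(DX^{-1/2})$ otherwise. By (\ref{eq:residue}), these errors are at most $\kappa/100$ when $C$ is large.

The number of ideals of norm $\nu$ is at most the $e$--fold divisor function of $\nu$. So the mean of $|\xi_\chi|^2$ is $O((\log X)^{e^2})$. Part (2) now follows from Chebyshev's inequality and (\ref{eq:residue}).

Let $\chi$ be non-trivial. The mean of $\xi_1-\xi_\chi$ has absolute value at least $\kappa/2$. By the Cauchy--Schwarz inequality, $\xi_1(\nu)\neq\xi_\chi(\nu)$ with probability $\gg(\log X)^{-e^2-2}$. For such a $\nu$, some prime ideal dividing $\nu$ lies outside the kernel of $\chi$. There are at most $(3D)^{O(1)}$ characters. So for large $C$, with probability at least $1-\delta/2$, no non-trivial character is trivial on all the prime ideals which divide members of the sample. This proves (1).
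\end{proof}

\subsection{The three complexity classes}

\begin{proof}[Proof of Theorem \ref{thmspecial:coset}]
We use the algorithm of Theorem \ref{thm:reduction}.

\vspace{2mm}\noindent\textsc{The class $\NP$.} A certificate consists of the coin tosses and the oracle answers for a run which ends in ``yes''. By Lemma \ref{lemma:short}, a positive instance has such a run of polynomial length. The verifier checks the answers to $\task{Factor}$ and $\task{Log}$ directly. For $\task{Class}$ and $\task{Units}$ it checks only that the answers are lists of primes and of non-zero elements. By the last sentence of Theorem \ref{thm:reduction}, it never accepts a negative instance.

\vspace{2mm}\noindent\textsc{The class $\BQP$.} Theorem \ref{thm:quantum} provides three of the oracles. For $\task{Class}$, draw the sample of Lemma \ref{lemma:sample} and factor it. We take $X$ to be a power of $2$ of polynomial size, bounding $D$ by the discriminant of a monic integral defining polynomial. The answers to $\task{Factor}$ and $\task{Log}$ can be checked, and the error probability for $\task{Units}$ is reduced by taking the union of several answers. So the total error probability can be made small.

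\vspace{2mm}\noindent\textsc{The class $\coAM$.} The verifier computes the boundedly many fields $E$, and sends a sample as in Lemma \ref{lemma:sample} for each of them. We may assume that the conclusions of that lemma hold for all these samples. The prover returns their factorisations, and a run of the algorithm which ends in ``no'' and uses the resulting primes as the answers to $\task{Class}$. For each answer to $\task{Units}$, the prover also sends power products in it, equal in number to the rank of $\OO_E[1/S]^\times$, which are claimed to be a basis modulo torsion. The prover supplies any further factorisations and coin tosses that the following checks require.

The verifier checks the run as before. It checks that each answer to $\task{Units}$ contains the roots of unity of $E$, and it checks from their valuations that the power products are $S$--units. Their regulator $R'$ is then a non-negative integer multiple of $R_S$, and it equals $R_S$ exactly when they form a basis. By Lemma \ref{lemma:sample}(1), equality holds in (\ref{eq:regulator}). So Lemma \ref{lemma:sample}(2) and the class number formula give an estimate $\hat R$ between $0.9R_S$ and $1.1R_S$.

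The verifier computes $R'/\hat R$ to within $0.1$, which requires polynomially many digits of each logarithm. It accepts if the result lies between $1/2$ and $3/2$ for every field. This happens exactly when each claimed basis is a basis. In that case all the oracle answers are correct, and so is the answer ``no''. Conversely, by Lemma \ref{lemma:short}, a negative instance has an accepted reply of polynomial size.
\end{proof}

\subsection{Application to lattices}

\begin{proof}[Proof of Theorem \ref{thmspecial:conjugacy}]
Write $\Gamma$ as a finite union of sets $\gamma\rho(\mathbf G(M))$, with $\mathbf G\leq\SL_n$. The map
$$\iota(g)=\begin{pmatrix}g&(g-1)/M\\0&1\end{pmatrix}$$
is a closed embedding of algebraic groups $\mathbf G\to\SL_{2n}$, and $\iota(g)$ is an integer matrix exactly when $g\in\mathbf G(M)$.

A word of length $\ell$ can be multiplied out in polynomial time to give a matrix of size $O(\ell)$. Given lists $(u_j)$ and $(v_j)$ in $\Gamma$, consider for each of the finitely many $\gamma$ the set
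$$Y_\gamma=\{\iota(g)\mid g\in\mathbf G,\ \gamma\rho(g)u_j=v_j\gamma\rho(g)\ \text{for all } j\}.$$
It is empty or a coset, and it is defined by equations whose degree depends only on $\mathbf G$ and $\rho$. The lists are conjugate in $\Gamma$ if and only if some $Y_\gamma$ contains an integer matrix. For the orbit problem, use the equation $\gamma\rho(g)x=y$ instead. The three complexity classes are closed under finite unions and under polynomial-time many-one reductions, so the result follows from Theorem \ref{thmspecial:coset}.
\end{proof}

\section{Real hyperbolic elements}\label{sec:hyperbolic}

The idea is to build a cubic order with two known fundamental units. The first is congruent to $1$ modulo $N$ and provides the elements to be conjugated. The second acts modulo $N$ as multiplication by $a^3$. Families of cubic orders with explicit units are studied in \cite{DS16}, and congruence conditions are used to control their unit lattices in \cite{DGL25}. The comparison of discriminants below is the idea behind Cusick's regulator bound \cite{Cus84}.

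\subsection{A family of cubic orders}

\begin{lemma}\label{lemma:cubic}
There is an absolute integer constant $C$ with the following property. Let $N\geq2$ and $s\geq N^C$ be integers. Then
$$f(x)=x^3+s(1+x)(1+Nx)$$
is irreducible and has three real roots. If $\theta$ is a root, then the unit group of $\OO=\Z[\theta]$ is generated by $-1$, $\eta=1+\theta$ and $\epsilon=1+N\theta$.
\end{lemma}

\begin{proof}
The norms of $\eta$ and $\epsilon$ are $-f(-1)=1$ and $-N^3f(-1/N)=1$, so both are units. We have $f(-2)>0>f(-1)$ and $f(-1/N)<0<f(0)$. Hence $f$ has roots $\theta_2\in(-2,-1)$ and $\theta_3\in(-1/N,0)$, and the remaining root is $\theta_1=-sN+O(1)$. The roots $\theta_2$ and $\theta_3$ are not integers. Nor is $\theta_1$, since $1+\theta_1$ is a unit other than $\pm1$. So $f$ is irreducible, and $\sqrt{\mathrm{disc}\,\theta}\gg s^2$.

For a unit $\lambda$ with conjugates $\lambda_i$, put $l(\lambda)=(\log|\lambda_i|)_{i=1}^3$. The location of the roots, together with the two norms, gives
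$$l(\eta)=(1,-1,0)\log s+O(\log N),\qquad l(\epsilon)=(1,0,-1)\log s+O(\log N).$$
These vectors are independent when $C$ is large. So after multiplying a given unit $\lambda$ by powers of $\eta$ and $\epsilon$, we may assume that $l(\lambda)=x\,l(\eta)+y\,l(\epsilon)$ with $|x|,|y|\leq\frac12$. Any two coordinates of $(x+y,-x,-y)$ differ by at most $\frac32$. Hence, if $\lambda_+,\lambda_0,\lambda_-$ are the conjugates of $\lambda$ in decreasing order of absolute value, then
$$\sqrt{\mathrm{disc}\,\lambda}\leq8|\lambda_+|^2|\lambda_0|=8|\lambda_+/\lambda_-|\leq s^{3/2}N^{O(1)}.$$
For large $C$ this is less than $\sqrt{\mathrm{disc}\,\theta}$. If $\lambda$ were irrational, then $\Z[\lambda]$ would have finite index in $\Z[\theta]$, and its discriminant could not be the smaller one. So $\lambda=\pm1$.
\end{proof}

\subsection{Encoding a discrete logarithm}

\begin{proof}[Proof of Theorem \ref{thmspecial:hyperbolic}]
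In $\Z/N\Z$ put
$$t=-\frac{a^2+a+1}{a(a+1)},\qquad\text{so that}\qquad1+t=-\frac1{a(a+1)}\quad\text{and}\quad1+at=a^3(1+t).$$
Choose $s\equiv-t^3/(1+t)$ modulo $N$ with $N^C\leq s<N^C+N$, and let $\OO$ be the order of Lemma \ref{lemma:cubic}. Modulo $N$ we have $f(x)=x^3+s(1+x)$, so $f(t)=0$ and $f(at)=a^3f(t)=0$. There are therefore ring homomorphisms $\phi_1,\phi_2:\OO\to\Z/N\Z$ with $\phi_1(\theta)=at$ and $\phi_2(\theta)=t$. The difference $at-t=-(a^3-1)/(a(a+1))$ is invertible, so $(\phi_1,\phi_2)$ maps $\OO$ onto $(\Z/N\Z)^2$.

For $c\in(\Z/N\Z)^\times$ put
$$M_c=\{x\in\OO\mid\phi_1(x)=c\,\phi_2(x)\}.$$
These lattices are distinct. Each of them generates the unit ideal of $\OO$, since it contains the kernel of $(\phi_1,\phi_2)$ and its image contains the invertible element $(c,1)$. For $\lambda\in\OO^\times$ we have $\lambda M_c=M_{\omega(\lambda)c}$, where $\omega=\phi_1/\phi_2$. Moreover
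$$\omega(-1)=\omega(\epsilon)=1,\qquad\omega(\eta)=a^3.$$

In particular $\epsilon$ preserves each $M_c$. Let $u$ and $v$ be the matrices of multiplication by $\epsilon^2$ in bases of $M_1$ and $M_b$. They lie in $\SL_3(\Z)$ and can be computed in polynomial time. They have the same three distinct positive eigenvalues, so they are real hyperbolic and are conjugate in $\SL_3(\R)$.

A conjugator in $\GL_3(\Z)$ is the same thing as an isomorphism $M_1\to M_b$ of $\Z[\epsilon^2]$--modules. Since $\epsilon^2$ generates the field $\Q(\theta)$, such an isomorphism is multiplication by some $\lambda\in\Q(\theta)^\times$. Both lattices generate $\OO$, so $\lambda\OO=\OO$ and $\lambda$ is a unit. Hence a conjugator exists if and only if $b\in\omega(\OO^\times)$. By Lemma \ref{lemma:cubic}, this group is generated by $a^3$. Changing the sign of a conjugator if necessary puts it in $\SL_3(\Z)$. For $n>3$, use $u\oplus I_{n-3}$ and $v\oplus I_{n-3}$. A conjugator between these is block diagonal, because $1$ is not an eigenvalue of $u$ or $v$.

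Finally, let $N$ be a Blum integer and let $c$ be coprime to $N$. The squares in $(\Z/N\Z)^\times$ are exactly the elements of odd order. So $c$ is a square if and only if $c^3$ is a power of $c^6$. We would like to take $a=c^2$ and $b=c^3$. No prime congruent to $3$ modulo $4$ divides $c^2+1$, so this is allowed whenever $\gcd(N,c^6-1)=1$. If the greatest common divisor is $N$, then $c$ is a square if and only if $c^3\equiv1$ modulo $N$. In the remaining case we have factored $N$, and Euler's criterion gives the answer.
\end{proof}

\begin{remark}
The reduction applies equally when the input consists of words. Euclid's algorithm writes a matrix in $\SL_n(\Z)$ as a product of polynomially many powers $e_{ij}^k$ of elementary matrices. For $n\geq3$, each such power is an explicit word of length $O(1+\log|k|)$; see \cite{Ril05}.
\end{remark}

\begin{remark}
Take $N=5^k$, $a=2$ and $b=-1$. Since $8$ is a primitive root modulo $N$, the matrices $u$ and $v$ are conjugate. Every conjugator comes from a unit $\pm\epsilon^i\eta^j$ with $|j|\geq2N/5$, whereas $u$ and $v$ have size $O(\log N)$. This is why the certificate in Theorem \ref{thmspecial:conjugacy} cannot simply be a conjugator.
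\end{remark}

\section{Unipotent elements}\label{sec:unipotent}

Here we encode square roots modulo $N$. Let $I$ be the $2\times2$ identity matrix and let $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For $0<a<N$ with $a$ coprime to $N$, put
$$u_a=\begin{pmatrix}I&NI&aJ\\0&I&NI\\0&0&I\end{pmatrix}\in\SL_6(\Z).$$

\begin{lemma}\label{lemma:square root}
If $g\in\SL_6(\Z)$ satisfies $gu_1g^{-1}=u_a$, then the top left entry of $g$ is a square root of $a$ modulo $N$. Conversely, if $a$ is a square modulo $N$, then there is such a $g$ whose entries have absolute value at most $N$.
\end{lemma}

\begin{proof}
The kernels of $u_a-1$ and $(u_a-1)^2$ do not depend on $a$, and a conjugator must preserve them. So $g$ is block upper triangular, with blocks $g_{ij}$ say. The equation $g(u_1-1)=(u_a-1)g$ is then equivalent to
$$g_{11}=g_{22}=g_{33},\qquad N(g_{12}-g_{23})=aJg_{11}-g_{11}J.$$
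Since $\det g=(\det g_{11})^3$, the matrix $g_{11}=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$ has determinant $1$. The second equation gives $z\equiv0$ and $x\equiv aw$ modulo $N$. Hence $xw\equiv1$ and $x^2\equiv a$.

Conversely, choose $0<x,w<N$ with $x^2\equiv a$ and $xw\equiv1$ modulo $N$. Put $z=N$ and $y=(xw-1)/N$, take $g_{13}=g_{23}=0$, and solve the displayed equations for the other blocks. The resulting entries are integers of absolute value at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmspecial:unipotent}]
We follow Rabin \cite{Rab79}. It suffices to find a proper factor of an odd integer $N>1$ which is not a prime power. Choose $r$ uniformly with $0<r<N$. If $r$ is not coprime to $N$, we have found a factor. Otherwise let $a\equiv r^2$ modulo $N$. By Lemma \ref{lemma:square root}, the pair $u_1,u_a$ satisfies the promise of the theorem, and any conjugator reveals a square root $x$ of $a$. There are at least four square roots of $a$, and given $a$, the number $r$ is uniformly distributed among them. So with probability at least $1/2$ we have $x\not\equiv\pm r$, and then $\gcd(x-r,N)$ is a proper factor of $N$.
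\end{proof}

\begin{remark}
Principal ideals also appear among unipotent elements. For a non-singular symmetric $2\times 2$ integer matrix $Q$, let $u_Q=\left(\begin{smallmatrix}I&Q\\0&I\end{smallmatrix}\right)\in\Sp_4(\Z)$. A conjugator from $u_Q$ to $u_{Q'}$ preserves their common fixed space. It therefore exists if and only if $Q'=hQh^{\mathsf T}$ for some $h\in\GL_2(\Z)$. So the conjugacy problem in $\Sp_4(\Z)$ contains the equivalence problem for indefinite binary quadratic forms.
\end{remark}

\end{document}
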